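\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\DD}{\mathbb{D}}

\begin{document}

\title[Optimal $L^2$ extension over open Riemann surfaces]
{Optimal $L^2$ extension over open Riemann surfaces: a Pick criterion and the extremality of harmonic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{32D15, 30F30, 32A36, 32W05, 30E05}
\keywords{optimal $L^2$ extension, Suita conjecture, Bergman kernel, Pick matrix, plurisubharmonic function}

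\begin{abstract}
In this article, we characterize the $L^2$ extension estimates that hold, for all plurisubharmonic weights, from the fibres of Stein manifolds over an arbitrary analytic subset of an arbitrary open Riemann surface. For the usual $L^2$ norm, and for every logarithmically subharmonic gain, an estimate holds if and only if a family of Pick matrices, formed with the Bergman kernels of harmonic weights, is positive semidefinite. For a general continuous gain, an estimate holds in all dimensions if and only if it holds in one variable, with the same constants, and this is equivalent to the solvability of a Riccati inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $L^2$ extension theorem of Ohsawa and Takegoshi \cite{OT} owes most of its applications to the fact that its estimate does not depend on the plurisubharmonic weight. The search for the best such estimate is the optimal $L^2$ extension problem. Its model case is Suita's conjecture \cite{Suita}, which concerns one point of an open Riemann surface. The inequality in that conjecture was proved by B\l ocki \cite{Blocki} for plane domains and by Guan--Zhou for Riemann surfaces. Guan--Zhou also settled the equality part and Yamada's version \cite{Yamada} with harmonic weights (see \cite{GZ}, and \cite{BL} for another approach to the inequality).

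\subsection{Optimal $L^2$ extension from analytic subsets}
\

Let $\Omega$ be an open Riemann surface, and let $Z=\{z_j\}_{j\ge1}$ be a nonempty closed discrete subset of $\Omega$, finite or infinite. By \cite{GN} there is a function $z\in\mathcal O(\Omega)$ without critical points. We use it as a local coordinate everywhere, write $dA$ for the corresponding Lebesgue measure, and put $t_j:=z-z(z_j)$. For a holomorphic or meromorphic $(k,0)$ form $F$ on a $k$-dimensional manifold, denote $|F|^2:=i^{k^2}F\wedge\bar F$.

By an \textbf{extension datum} $(M,p,\varphi,f)$ we mean:
\begin{itemize}
\item a Stein manifold $M$ of any dimension $n\ge1$;
\item a holomorphic map $p:M\to\Omega$ with $dp\ne0$ on $S:=p^{-1}(Z)$;
\item a plurisubharmonic function $\varphi$ on $M$;
\item a holomorphic $(n-1,0)$ form $f$ on $S$.
\end{itemize}
Denote $S_j:=p^{-1}(z_j)$ and $s:=z\circ p$. Functions on $\Omega$ are regarded as functions on $M$ by composition with $p$. Given positive numbers $\mu_j$, put
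$$\|f\|^2_{\mu,\varphi}:=2\pi\sum_j\mu_j\int_{S_j}|f|^2e^{-\varphi}.$$
The integrals are sums if $n=1$, and $0\cdot\infty=0$. For a positive function $c$ on $\Omega$ (the gain), consider the following statement.

\smallskip
$(\ast)$ \emph{For every extension datum with $\|f\|_{\mu,\varphi}<+\infty$, there is $F\in H^0(M,\mathcal O(K_M))$ such that $F=ds\wedge f$ on $S$ and}
$$\int_M|F|^2c\,e^{-\varphi}\le\|f\|^2_{\mu,\varphi}.$$

\smallskip
The optimal $L^2$ extension theorem supplies one choice of the numbers $\mu_j$.

\begin{Theorem}[\cite{GZ}]\label{t:GZ}
Assume that $\Omega$ has a Green function $G_\Omega$, with logarithmic capacity $c_\beta$, and that $\sum_jG_\Omega(\cdot,z_j)\not\equiv-\infty$. Then $(\ast)$ holds with $c\equiv1$ and
$$\mu_j=c_\beta(z_j)^{-2}\exp\Big(-2\sum_{k\ne j}G_\Omega(z_j,z_k)\Big).$$
\end{Theorem}

Guan--Yuan \cite{GY} studied this estimate for $M=\Omega$, allowing jets and gains that are functions of a negative subharmonic function. They found that equality requires a particular weight and particular data, and that it never occurs when $Z$ is infinite. Thus for more than one point the estimate is attained only exceptionally, and it gives no information when the sum of the Green functions diverges.

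Other estimates are known. Gains depending on a polar function were treated in \cite{MV,GZ}. Estimates that improve with the weight were given by Hosono \cite{Hosono} and Kikuchi \cite{Kikuchi}, and an optimal estimate of openness type by Xu--Zhou \cite{XZ}. Under density conditions such as Seip's \cite{Seip}, there are interpolation theorems with unspecified constants \cite{Oh4,BOC,Oh5}. For several points, however, these extension theorems do not determine which constants are possible. This leads to the following form of the optimal $L^2$ extension problem.

\begin{Problem}\label{prob}
Given $\Omega$, $Z$ and $c$, for exactly which $(\mu_j)$ does $(\ast)$ hold?
\end{Problem}

In this article we give a necessary and sufficient condition, with no assumption on $\Omega$ or $Z$.

\subsection{A Pick criterion for $L^2$ extension}
\

For a subharmonic function $\varphi$ on $\Omega$, let $B_\varphi(x,y)$ be the reproducing kernel of the space of $F\in\mathcal O(\Omega)$ with finite squared norm $\frac1\pi\int_\Omega|F|^2ce^{-\varphi}dA$. An infinite matrix is called positive semidefinite if all its finite principal submatrices are.

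\begin{Theorem}\label{t:pick}
Let $c$ be positive and continuous, with $\log c$ subharmonic (for example $c\equiv1$). Then $(\ast)$ holds if and only if the matrix
\begin{equation}\label{e:pick}
\Big(B_h(z_j,z_k)-\delta_{jk}\,\frac{e^{h(z_j)}}{\mu_j}\Big)_{j,k}
\end{equation}
is positive semidefinite for every harmonic function $h$ on $\Omega$.
\end{Theorem}

The positivity of \eqref{e:pick} is unchanged when $\log|g|^2$ is added to $h$, where $g\in\mathcal O(\Omega)$ has no zeros. So there is one condition for each unitary character of $\pi_1(\Omega)$, as in Abrahamse's theorem on bounded interpolation \cite{Abr}. On the unit disc $\DD$ a single matrix remains.

\begin{Corollary}\label{c:disc}
Let $Z\subset\DD$. The following statements are equivalent.

$(1)$ For every $n$, every pseudoconvex domain $M\subset\mathbb C^{n-1}\times\DD$ and every plurisubharmonic $\varphi$ on $M$, each holomorphic function $f$ on the union of the slices $S_j=M\cap(\mathbb C^{n-1}\times\{z_j\})$ has an extension $F\in\mathcal O(M)$ with
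$$\int_M|F|^2e^{-\varphi}dV_{2n}\le\pi\sum_j\mu_j\int_{S_j}|f|^2e^{-\varphi}dV_{2n-2}.$$

$(2)$ The matrix $\big((1-z_j\bar z_k)^{-2}-\delta_{jk}/\mu_j\big)_{j,k}$ is positive semidefinite.

Numbers $\mu_j$ with these properties exist if and only if some nonzero function in the Bergman space $A^2(\DD)$ vanishes on $Z$.
\end{Corollary}

Theorem \ref{t:GZ} needs the Blaschke condition, which zero sets of $A^2(\DD)$ need not satisfy \cite{Hor}. Already for two points, Theorem \ref{t:GZ} gives one member of a one-parameter family of estimates that cannot be improved; see Appendix \ref{app}.

For one point we obtain a Suita inequality with a gain.

\begin{Corollary}\label{c:kernel}
Let $c$ be as in Theorem \ref{t:pick}. For every subharmonic $\varphi$ and every $x\in\Omega$,
$$B_\varphi(x,x)\ge e^{\varphi(x)}\inf_{h\ \mathrm{harmonic}}B_h(x,x)e^{-h(x)}.$$
In particular, $B_\varphi(x,x)\ge e^{\varphi(x)}B_0(x,x)$ if $\Omega=\DD$.
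\end{Corollary}

For $c\equiv1$ the infimum is $c_\beta(x)^2$ by \cite{Yamada,GZ}. On the disc, the first variation of the inequality at $\varphi=0$ is a sub-mean value inequality familiar from the theory of contractive divisors and of logarithmically subharmonic weights \cite{Hed,DKSS,HJS}.

\subsection{General gains}
\

It is convenient to prescribe residues instead of values. Let $W$ be a positive continuous function on $\Omega\setminus Z$. A meromorphic $(n,0)$ form $F$ on $M$, with at most simple poles along $S$ and no other poles, has residue $f$ if $t_jF=ds\wedge f$ on $S_j$ for all $j$.

\begin{Definition}
The pair $(W,\mu)$ is \textbf{admissible} if for every extension datum with $\|f\|_{\mu,\varphi}<+\infty$ there is a form $F$ with residue $f$ and $\int_M|F|^2We^{-\varphi}\le\|f\|^2_{\mu,\varphi}$.

A subharmonic function $\varphi$ on $\Omega$ has \textbf{property (E)} if the following holds. For every finitely supported sequence $(a_j)$ there is a meromorphic function $F$ on $\Omega$, with at most simple poles in $Z$ and no others, such that $F\,dz$ has residue $a_j$ at every $z_j$ and
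$$\int_\Omega|F|^2We^{-\varphi}dA\le\pi\sum_j\mu_j|a_j|^2e^{-\varphi(z_j)}.$$
\end{Definition}

If $g\in\mathcal O(\Omega)$ has simple zeros exactly on $Z$, then $(\ast)$ says that the pair $(c|g|^2,(\mu_j|g'(z_j)|^2))$ is admissible. The jet estimates of \cite{GY} are also estimates for residues, after division by a holomorphic function. Theorem \ref{t:pick} is a consequence of the next result.

\begin{Theorem}\label{t:harm}
Assume that $\log W$ extends to a subharmonic function on $\Omega$. Then $(W,\mu)$ is admissible if and only if every harmonic function has property (E).
\end{Theorem}

Without a hypothesis on $W$ the harmonic weights do not suffice (Appendix \ref{app}). The general answer is as follows. Put $\nu:=\pi\sum_j\mu_j^{-1}\delta_{z_j}$. Throughout the article, $\Delta:=\partial_z\partial_{\bar z}$.

\begin{Theorem}\label{t:ric}
Let $W$ be any positive continuous function on $\Omega\setminus Z$, and let $w:=1/W$. The following statements are equivalent.

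$(1)$ $(W,\mu)$ is admissible.

$(2)$ Every subharmonic function on $\Omega$ has property (E).

$(3)$ There are a real function $\eta\in L^1_{loc}(\Omega)$ with $0\le\eta\le w$ and $\eta_z\in L^1_{loc}(\Omega\setminus Z)$, and a complex function $\zeta\in L^1_{loc}(\Omega)$, such that
\begin{equation}\label{e:ric}
-\Delta\eta-2\re\zeta_{\bar z}\ \ge\ \frac{|\eta_z+\zeta|^2}{w-\eta}+\frac{|\zeta|^2}{\eta}+\nu
\end{equation}
in the sense of distributions on $\Omega$. Here $0/0=0$, and both quotients are required to be in $L^1_{loc}(\Omega)$.
\end{Theorem}

The usual twisted Bochner--Kodaira method \cite{OT,Ber,MV,Blocki,GZ} corresponds to solutions of \eqref{e:ric} for which $\zeta/\eta$ is the $z$-derivative of a real function. Theorem \ref{t:ric} says that once a complex function is allowed there, the method proves every true estimate of the kind considered here.

\begin{Remark}
The hypersurface and the gain are always pulled back from $\Omega$, and optimality refers to all extension data at once. We do not determine the best constant for one fixed manifold of dimension at least two.
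\end{Remark}

The proofs are organized as follows. In Section \ref{s:ext} we show that approximate solutions of \eqref{e:ric} give extension in all dimensions. Section \ref{s:ground} is the main step for Theorem \ref{t:harm}. There we minimize the lowest eigenvalue of a Dirichlet problem for $\dbar$ over all characters. A continuity argument and a maximum principle show that the minimizing eigenfunction has no zeros and produces a solution of the Riccati inequality. The operator is a Dirichlet Pauli operator, whose dependence on the character was studied in \cite{HS}. The idea of deforming a logarithmically subharmonic weight while preserving positivity has a precedent in \cite{HJS}. For Theorem \ref{t:ric} we test property (E) on weights with many logarithmic poles just below the integrability threshold, and then separate a convex cone, in the spirit of \cite{AM}.

\section{Some results on open Riemann surfaces}

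We use freely that on an open Riemann surface $\dbar$ is solvable and every divisor is principal \cite{For}. Denote by $\DD_j(r)$ the small disc $\{|t_j|<r\}$ around $z_j$.

A domain $D\Subset\Omega$ is called \emph{regular} if it has smooth boundary, $\Omega\setminus D$ has no compact component, $D\cap Z\ne\emptyset$ and $\partial D\cap Z=\emptyset$. Regular domains exhaust $\Omega$ (see \cite{AS}).

Fix a smooth function $\chi\ge0$ of $|t|^2$, supported in the unit disc, with $\int\chi\,dA=1$. Put $\chi_r(t):=r^{-2}\chi(t/r)$ and $\vartheta_r(t):=\int_{|t'|<|t|}\chi_r\,dA$. Then $\vartheta_r/t$ is smooth, it equals $1/t$ for $|t|\ge r$, and
\begin{equation}\label{e:theta}
|\vartheta_r/t|\le C/r,\qquad \partial_{\bar t}(\vartheta_r/t)=\pi\chi_r.
\end{equation}
Convolution with $\chi_r$ in the coordinate $z$ is defined near $\overline D$ for small $r$. On a regular domain $D$ we write
$$\nu_r:=\nu*\chi_r=\pi\sum_{z_j\in D}\mu_j^{-1}\chi_r(t_j).$$

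\begin{Lemma}\label{l:char}
Let $D$ be regular. There is a compact set $\mathcal K\ni0$ in a finite-dimensional space of harmonic functions on $\Omega$ with the following property. Every harmonic $h\in C^\infty(\overline D)$ equals $h'+\log|g|^2$, where $h'\in\mathcal K$ and $g\in\mathcal O(D)\cap C^\infty(\overline D)$ has no zeros on $\overline D$.
\end{Lemma}

\begin{proof}
A closed real $1$-form on $\Omega$ can be written as
$$\dbar b+\partial\bar b=d\re b+i(\dbar-\partial)\operatorname{Im}b,$$
and then $\operatorname{Im}b$ is harmonic. Also $H^1(\Omega,\mathbb R)\to H^1(D,\mathbb R)$ is onto, since $\Omega\setminus D$ has no compact component. Hence there are harmonic functions $h_1,\dots,h_N$ on $\Omega$ whose periods $\frac1{2\pi i}\oint\partial h_k$ are dual to a basis of $H_1(D,\mathbb Z)$.

Let $\mathcal K:=\{\sum x_kh_k:0\le x_k\le1\}$. Choose $h'\in\mathcal K$ so that $\partial(h-h')$ has periods in $2\pi i\mathbb Z$, and let $g$ be a suitable constant multiple of $\exp\int\partial(h-h')$.
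\end{proof}

For a real function $\eta$ and a complex function $\zeta$, denote
$$\alpha:=\eta_z+\zeta,\qquad L:=-\Delta\eta-2\re\zeta_{\bar z}.$$

\begin{Definition}\label{d:sol}
Let $w>0$ and $\sigma\ge0$ be smooth on a domain $D$. A \textbf{smooth solution for $(w,\sigma)$} is a smooth pair $(\eta,\zeta)$ on $D$ such that $0<\eta<w$ and
$$L\ge\frac{|\alpha|^2}{w-\eta}+\frac{|\zeta|^2}{\eta}+\sigma.$$
\end{Definition}

To smooth functions $m,e$ (real) and $q$ (complex) we associate
\begin{equation}\label{e:prime}
q':=m_z-q,\qquad e':=e+\Delta m-2\re q_{\bar z}.
\end{equation}

\begin{Lemma}\label{l:id}
$(1)$ If $m,q,e$ have compact support and $\eta,\zeta$ are smooth, then
$$\int\big(Lm-2\re(\bar\alpha q)-2\re(\bar\zeta q')+\eta(e'-e)\big)dA=0.$$

$(2)$ Let $u$ be a smooth complex function, $h$ a smooth real function, and $D_hu:=u_z+h_zu$. If
\begin{equation}\label{e:mqe}
m=|u|^2e^h,\qquad q=u\,\overline{u_{\bar z}}\,e^h,\qquad e=|u_{\bar z}|^2e^h,
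\end{equation}
then $q'=\bar u\,(D_hu)e^h$ and $e'=|D_hu|^2e^h+m\Delta h$.
\end{Lemma}

\begin{proof}
Statement $(1)$ is an integration by parts. In $(2)$ the formula for $q'$ is immediate, and
$$q_{\bar z}=e+e^hu\,\overline{D_h(u_{\bar z})},\qquad
q'_{\bar z}=|D_hu|^2e^h+e^h\bar u\,D_h(u_{\bar z})+m\Delta h.$$
It remains to note that $e'-e=\re(q'-q)_{\bar z}$.
\end{proof}

\section{$L^2$ extension from solutions of the Riccati inequality}\label{s:ext}

In this section, we pass from one variable to Stein manifolds.

We recall the Morrey--Kohn--H\"ormander inequality (see \cite{Ho,Dem}). Let $M'$ be a smoothly bounded, relatively compact pseudoconvex domain in a K\"ahler manifold $(M,\omega)$, and let $\phi$ be any real function that is smooth near $\overline{M'}$. Then every $(n,1)$ form $\gamma\in\operatorname{Dom}\dbar\cap\operatorname{Dom}\dbar^*_\phi$ satisfies
\begin{equation}\label{e:mkh}
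\int_{M'}\langle[i\partial\dbar\phi,\Lambda_\omega]\gamma,\gamma\rangle e^{-\phi}dV_\omega
\le\int_{M'}\big(|\dbar\gamma|^2+|\dbar^*_\phi\gamma|^2\big)e^{-\phi}dV_\omega.
\end{equation}

\begin{Lemma}\label{l:dbar}
Let $(\eta,\zeta)$ be a smooth solution for $(w,\sigma)$ on $D$. Let $M'\Subset M$ be smoothly bounded and pseudoconvex with $p(\overline{M'})\subset D$, and let $\varphi$ be smooth and strictly plurisubharmonic on $M$. Let $G$ be a bounded $(n,0)$ form on $M'$ such that $\beta:=\sigma\,d\bar s\wedge G$ is $\dbar$-closed. Then there is an $(n,0)$ form $U$ with $\dbar U=\beta$ and
$$\int_{M'}|U|^2w^{-1}e^{-\varphi}\le\int_{M'}\sigma|G|^2e^{-\varphi}.$$
\end{Lemma}

\begin{proof}
Take a constant $R>\sup_{M'}|\zeta/\eta|^2$ and use the K\"ahler form
$$\omega:=i\partial\dbar\varphi+R\,i\,ds\wedge d\bar s.$$
For an $(n,1)$ form $\gamma$, let $\gamma_s$ be its image under the pointwise adjoint of $d\bar s\wedge{}$. Then $\langle[i\,ds\wedge d\bar s,\Lambda_\omega]\gamma,\gamma\rangle=|\gamma_s|^2$. Since $R|ds|^2\le1$, we get
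\begin{equation}\label{e:absorb}
R\,|d\bar s\wedge\gamma|^2=R\big(|ds|^2|\gamma|^2-|\gamma_s|^2\big)\le|\gamma|^2-R|\gamma_s|^2
=\langle[i\partial\dbar\varphi,\Lambda_\omega]\gamma,\gamma\rangle.
\end{equation}

Solve $a_{\bar z}=-\bar\zeta/\eta$ on $D$, and put $\Phi:=2\re a-\log\eta$. Then $|e^a|^2e^{-\Phi}=\eta$, $\Phi_z-a_z=-\alpha/\eta$, and
$$\eta\Delta\Phi=L+\frac{|\alpha|^2-|\zeta|^2}{\eta}\ge\sigma+|\alpha|^2\Big(\frac1\eta+\frac1{w-\eta}\Big).$$
Let $\gamma\in\operatorname{Dom}\dbar^*_\varphi$ with $\dbar\gamma=0$, and apply \eqref{e:mkh} to $e^a\gamma$ with $\phi=\varphi+\Phi$. We have
$$\dbar(e^a\gamma)=e^aa_{\bar z}\,d\bar s\wedge\gamma,\qquad
\dbar^*_\phi(e^a\gamma)=e^a\Big(\dbar^*_\varphi\gamma-\frac\alpha\eta\gamma_s\Big).$$
By \eqref{e:absorb}, the contribution of the first expression is at most that of $i\partial\dbar\varphi$ to the left side of \eqref{e:mkh}. For the second,
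$$\eta\Big|\dbar^*_\varphi\gamma-\frac\alpha\eta\gamma_s\Big|^2\le w|\dbar^*_\varphi\gamma|^2+|\alpha|^2\Big(\frac1\eta+\frac1{w-\eta}\Big)|\gamma_s|^2.$$
Therefore
$$\int_{M'}\sigma|\gamma_s|^2e^{-\varphi}dV_\omega\le\int_{M'}w|\dbar^*_\varphi\gamma|^2e^{-\varphi}dV_\omega,$$
and the Cauchy--Schwarz inequality gives
$$|(\beta,\gamma)_\varphi|^2\le\int_{M'}\sigma|G|^2e^{-\varphi}\cdot\int_{M'}w|\dbar^*_\varphi\gamma|^2e^{-\varphi}dV_\omega.$$
This remains true for all $\gamma\in\operatorname{Dom}\dbar^*_\varphi$, because the component of $\gamma$ orthogonal to $\ker\dbar$ affects neither side. The Hahn--Banach theorem now gives $U$.
\end{proof}

\begin{Proposition}\label{p:ext}
Assume that for every regular domain $D$ there are a sequence $r\to0$, numbers $\lambda_r>0$ and smooth functions $w_r$ on $D$ such that:

$(1)$ there is a smooth solution for $(w_r,\lambda_r\nu_r)$ on $D$;

$(2)$ $\liminf\lambda_r\ge1$, and $1/w_r\to W$ locally uniformly on $D\setminus Z$.

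\noindent Then $(W,\mu)$ is admissible.
\end{Proposition}

\begin{proof}
Let $(M,p,\varphi,f)$ be an extension datum with $\|f\|_{\mu,\varphi}<+\infty$. By Cartan's Theorem B there is a form $\tilde F$ on $M$ with residue $f$.

Assume first that $\varphi$ is smooth and strictly plurisubharmonic, and let $M'$ and a regular $D$ be as in Lemma \ref{l:dbar}. Let $\Theta_r$ be equal to $\vartheta_r(t_j)$ on $\DD_j(r)$ for $z_j\in D$, and to $1$ elsewhere. By \eqref{e:theta}, on $M'$ we have
$$\dbar(\Theta_r\tilde F)=\lambda_r\nu_r\,d\bar s\wedge G_r,$$
where $G_r:=\lambda_r^{-1}\mu_jt_j\tilde F$ over $\DD_j(r)$ and $G_r:=0$ elsewhere. Fubini's theorem gives
$$\limsup_{r\to0}\int_{M'}\lambda_r\nu_r|G_r|^2e^{-\varphi}\le\|f\|^2_{\mu,\varphi}.$$

Let $U_r$ be given by Lemma \ref{l:dbar}. The forms $U_r-\Theta_r\tilde F$ are holomorphic on $M'$ and locally uniformly bounded on $M'\setminus S$. By the maximum principle on small discs transversal to $S$, they are locally uniformly bounded on $M'$. A subsequence converges to a holomorphic form $H$. Then $F:=\tilde F+H$ has residue $f$, and $U_r\to F$ off $S$. By Fatou's lemma,
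$$\int_{M'}|F|^2We^{-\varphi}\le\|f\|^2_{\mu,\varphi}.$$

In general, exhaust $M$ by such domains $M_l$ and take smooth strictly plurisubharmonic functions $\varphi_l\downarrow\varphi$ (see \cite{FN}). We obtain forms $F_l$ on $M_l$ with residue $f$ and $\int_{M_l}|F_l|^2We^{-\varphi_l}\le\|f\|^2_{\mu,\varphi}$. The same compactness argument for $F_l-\tilde F$, followed by Fatou's lemma, completes the proof.
\end{proof}

\section{Ground states for logarithmically subharmonic weights}\label{s:ground}

Let $D$ be a regular domain, and let $\mathcal K$ be as in Lemma \ref{l:char}. Let $V\in C^\infty(\overline D)$ be positive, and let $\sigma\in C_c^\infty(D)$ be nonnegative and not identically zero. Denote
\begin{equation}\label{e:lambda}
\lambda(V,\sigma):=\min\Big\{\int_D\frac{|u_{\bar z}|^2e^h}{V}dA:\ h\in\mathcal K,\ u\in H_0^1(D),\ \int_D\sigma|u|^2e^hdA=1\Big\}.
\end{equation}
The minimum exists and is positive, since $\|u_z\|_{L^2}=\|u_{\bar z}\|_{L^2}$ on $H^1_0(D)$ and $\mathcal K$ is compact. By Lemma \ref{l:char} and the substitution $u\mapsto gu$, it is unchanged if $h$ ranges over all harmonic functions in $C^\infty(\overline D)$.

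\begin{Proposition}\label{p:ground}
If $\log V$ is subharmonic, there is a smooth solution for $(1/V,\lambda(V,\sigma)\sigma)$ on $D$.
\end{Proposition}

\begin{proof}
For $\theta\in[0,1]$ write $w:=V^{-\theta}$ and $\lambda:=\lambda(V^\theta,\sigma)$. The number $\lambda$ depends continuously on $\theta$. Let $\mathcal M$ be the set of triples $(\theta,h,u)$ such that $(h,u)$ attains the minimum $\lambda(V^\theta,\sigma)$. We argue in five steps.

\smallskip
\emph{\textbf{Step 1.} The potential of a minimizer.}

A minimizer solves the Dirichlet problem
\begin{equation}\label{e:EL}
(we^hu_{\bar z})_z=-\lambda\sigma e^hu,\qquad u|_{\partial D}=0.
\end{equation}
By elliptic regularity, $\mathcal M$ is compact in $[0,1]\times\mathcal K\times C^\infty(\overline D)$.

Define $m,q,e$ by \eqref{e:mqe}. Let $v\in C^\infty(\overline D)$ be the real solution of
$$\Delta v=we-\lambda\sigma m,\qquad v|_{\partial D}=0.$$
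For every harmonic $k\in C^\infty(\overline D)$, minimality gives $\int_D(we-\lambda\sigma m)e^{\epsilon k}dA\ge0$ for all real $\epsilon$, with equality at $\epsilon=0$. Hence $\int_Dk\Delta v\,dA=0$. The boundary values of $k$ are arbitrary, so Green's formula shows that $dv=0$ on $\partial D$.

By \eqref{e:EL}, $(wq)_{\bar z}=we-\lambda\sigma m$. Thus $v_z-wq$ is holomorphic and vanishes on $\partial D$, and so
\begin{equation}\label{e:vz}
v_z=wq.
\end{equation}

Fix a smooth defining function $\rho$ of $D$, positive in $D$. The functions $\hat m:=m/\rho^2$ and $\hat v:=v/\rho^2$ belong to $C(\overline D)$ and depend continuously on $(\theta,h,u)\in\mathcal M$. On $\partial D$ the equation $\Delta v=we$ reads
\begin{equation}\label{e:half}
\hat v=\tfrac12w\hat m.
\end{equation}
Call an element of $\mathcal M$ \emph{good} if
$$0<\hat v<w\hat m\quad\text{on }\overline D.$$
The good elements form an open subset of $\mathcal M$.

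\smallskip
\emph{\textbf{Step 2.} For a good element, $v\le wm/2$ and $\sqrt v$ is superharmonic.}

Since $u$ has no zeros in $D$, we can put $\xi:=q/m$, $\xi':=q'/m$ and $y:=v/(wm)\in(0,1)$. Writing $u=e^\ell$ locally, we have $\xi=(\bar\ell)_z$ and $\xi'=\ell_z+h_z$. As $h$ is harmonic,
\begin{equation}\label{e:xi}
(\log m)_z=\xi+\xi',\qquad\re(\xi'-\xi)_{\bar z}=0,\qquad e=m|\xi|^2.
\end{equation}
By \eqref{e:vz}, $\xi=y\,v_z/v$. Therefore
\begin{equation}\label{e:logv}
\Delta\log v=(y-1)\Big|\frac{v_z}v\Big|^2-\frac{\lambda\sigma m}{v}\le(y-1)\Big|\frac{v_z}v\Big|^2\le0.
\end{equation}
Also, by \eqref{e:xi},
$$\Delta\log m=2\re\xi_{\bar z}=2y\Delta\log v+2\re\Big(y_{\bar z}\frac{v_z}v\Big).$$
Since $\log y=\log v-\log m+\theta\log V$, we obtain
\begin{equation}\label{e:key}
\Delta\log y+2\re\big(\xi\,(\log y)_{\bar z}\big)=\theta\Delta\log V+(1-2y)\Delta\log v.
\end{equation}

The right side is nonnegative where $y>1/2$. This is the only place where the subharmonicity of $\log V$ is used. By \eqref{e:half}, $y$ extends continuously to $\overline D$ with boundary value $1/2$. The strong maximum principle gives $y\le1/2$. Then \eqref{e:logv} yields
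$$\Delta\sqrt v=\frac{\sqrt v}2\Big(\Delta\log v+\frac12\Big|\frac{v_z}v\Big|^2\Big)\le0.$$

\smallskip
\emph{\textbf{Step 3.} The good elements form a closed subset of $\mathcal M$.}

For a limit of good elements, Step 2 shows that $0\le\hat v\le w\hat m/2$ and that $\sqrt v$ is superharmonic. If $v\equiv0$, then $q\equiv0$ by \eqref{e:vz}. In that case $u^2$ is holomorphic and vanishes on $\partial D$, which contradicts the normalization of $u$.

Hence $\sqrt v>0$ in $D$, and Hopf's lemma gives $\sqrt v\ge\epsilon\rho$ for some $\epsilon>0$. Thus $0<\hat v\le w\hat m/2<w\hat m$ on $\overline D$, and the limit is good.

\smallskip
\emph{\textbf{Step 4.} A good element gives a smooth solution for $(w,\lambda\sigma)$, and all other elements with the same $\theta$ are good.}

Put $\eta:=v/m$ and $\zeta:=\eta\xi'$. Then $0<\eta<w$. By \eqref{e:vz} and \eqref{e:xi},
$$\eta_z=w\xi-\eta(\xi+\xi'),\qquad\alpha=(w-\eta)\xi.$$
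Hence $L=-\re(\eta_z+2\zeta)_{\bar z}=-\re\big(w\xi+\eta(\xi'-\xi)\big)_{\bar z}$. The two parts are
\begin{align*}
(w\xi)_{\bar z}&=(v_z/m)_{\bar z}=-\lambda\sigma-w\xi\bar\xi',\\
\re\big(\eta(\xi'-\xi)\big)_{\bar z}&=\re\big(\eta_{\bar z}(\xi'-\xi)\big)
=w\re(\bar\xi\xi')-w|\xi|^2-\eta\big(|\xi'|^2-|\xi|^2\big).
\end{align*}
Adding them, we find
\begin{equation}\label{e:exact}
L=\lambda\sigma+(w-\eta)|\xi|^2+\eta|\xi'|^2=\lambda\sigma+\frac{|\alpha|^2}{w-\eta}+\frac{|\zeta|^2}\eta.
\end{equation}
So $(\eta,\zeta)$ is a smooth solution.

For $\tilde h\in\mathcal K$ and $\tilde u\in C_c^\infty(D)$, Lemma \ref{l:id} and \eqref{e:exact} give
\begin{multline*}
\int_D\big(w|\tilde u_{\bar z}|^2-\lambda\sigma|\tilde u|^2\big)e^{\tilde h}dA\\
=\int_D\Big((w-\eta)|\tilde u_{\bar z}-\bar\xi\tilde u|^2+\eta|D_{\tilde h}\tilde u-\xi'\tilde u|^2\Big)e^{\tilde h}dA.
\end{multline*}
By approximation and Fatou's lemma, the left side is at least the right side for $\tilde u\in H^1_0(D)$.

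If $(\theta,\tilde h,\tilde u)\in\mathcal M$, the left side is zero. Hence $\tilde u_{\bar z}=\bar\xi\tilde u$ and $D_{\tilde h}\tilde u=\xi'\tilde u$. The associated functions then satisfy $\tilde q=\xi\tilde m$ and $\tilde m_z=(\xi+\xi')\tilde m$. So $\tilde m/m$ is constant, and it equals $1$ by the normalization. By \eqref{e:vz}, $\tilde v=v$. Thus $(\theta,\tilde h,\tilde u)$ is good.

\smallskip
\emph{\textbf{Step 5.} Conclusion.}

Let $\theta=0$, so that $w=1$. For a minimizer, \eqref{e:prime} gives $\int_De\,dA=\int_De'dA$. By Lemma \ref{l:id}(2), $|m_z|\le\sqrt m(\sqrt e+\sqrt{e'})$, and hence $|(\sqrt m)_z|^2\le(e+e')/2$ almost everywhere. So $(0,\sqrt m)$ is also a minimizer.

Thus there is a minimizer with $h=0$ and $u\ge0$. By \eqref{e:EL} this $u$ is superharmonic, so $u/\rho>0$ on $\overline D$ by Hopf's lemma. By \eqref{e:vz}, $v=u^2/2$, and the element is good.

By Steps 1 and 3, the good elements and the remaining elements form two compact subsets of $\mathcal M$. Their projections to $[0,1]$ cover $[0,1]$, and they are disjoint by Step 4. The first projection contains $0$, so it is all of $[0,1]$. Step 4 at $\theta=1$ proves the proposition.
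\end{proof}

\section{Proofs of Theorem \ref{t:harm}, Theorem \ref{t:pick} and the corollaries}

\begin{proof}[Proof of Theorem \ref{t:harm}]
Necessity is the case $M=\Omega$, $p=\mathrm{id}$. Assume conversely that every harmonic function has property (E). Then $W/|t_j|^2$ is integrable near $z_j$. As $W$ is subharmonic, this forces $W(z_j)=0$, so $W$ is continuous on $\Omega$.

Fix a regular domain $D$. Smoothing $\max\{\log W,\log(r^2/2)\}$ by convolution, we obtain positive functions $V_r\in C^\infty(\overline D)$ with $\log V_r$ subharmonic and
$$W\le V_r\le W+r^2.$$
Put $\lambda_r:=\lambda(V_r,\nu_r)$. By Propositions \ref{p:ground} and \ref{p:ext}, it suffices to show that $\liminf_{r\to0}\lambda_r\ge1$.

Suppose that $\lambda_r\to\lambda<1$ along a sequence. Let $(h_r,u_r)$ be minimizers in \eqref{e:lambda}. We may assume that $h_r\to h\in\mathcal K$. Since the $V_r$ are uniformly bounded, the $u_r$ are bounded in $H_0^1(D)$.

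We claim that for each $z_j\in D$,
\begin{equation}\label{e:local}
\int_{\DD_j(r)}|\nabla u_r|^2dA\to0.
\end{equation}
On $\DD_j(\sqrt r)$ write $u_r=u'+u''$, where $u'$ is the Cauchy transform of the restriction of $(u_r)_{\bar z}$ to this disc, and $u''$ is holomorphic. Then
$$\int_{\mathbb C}|u'_z|^2dA=\int_{\mathbb C}|u'_{\bar z}|^2dA\le C\sup_{\DD_j(\sqrt r)}V_r\to0.$$
Moreover,
$$\int_{\DD_j(r)}|u''_z|^2dA\le r\int_{\DD_j(\sqrt r)}|u''_z|^2dA\le Cr.$$
This proves \eqref{e:local}.

Let $b_{j,r}:=\int\chi_r(t_j)u_r\,dA$. By \eqref{e:local} and Poincar\'e's inequality,
$$\int\chi_r(t_j)|u_r-b_{j,r}|^2dA\to0.$$
In view of the normalization of $u_r$, we may assume that $b_{j,r}\to b_j$, where
$$\pi\sum_{z_j\in D}\mu_j^{-1}|b_j|^2e^{h(z_j)}=1.$$
Apply property (E) to $h$, with $a_j:=\bar b_je^{h(z_j)}/\mu_j$ for $z_j\in D$ and $a_j:=0$ otherwise. We get a function $F$ with $\int_\Omega|F|^2We^{-h}dA\le1$.

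Let $F_r$ be obtained from $F$ by replacing the principal part $a_j/t_j$ with $a_j\vartheta_r(t_j)/t_j$ on each $\DD_j(r)$. By \eqref{e:theta},
$$\int_DF_r\,(u_r)_{\bar z}\,dA=-\pi\sum_ja_jb_{j,r}\to-1.$$
The integral of $|F_r|^2V_r$ over $\DD_j(r)$ is at most $C\sup_{\DD_j(r)}V_r$, which tends to $0$. Outside these discs $F_r=F$, and the integral of $|F|^2(V_r-W)$ there is $O(r^2\log(1/r))$. Hence
$$\limsup_{r\to0}\int_D|F_r|^2V_re^{-h_r}dA\le1.$$
The Cauchy--Schwarz inequality now gives $1\le\lambda$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pick}]
Let $g\in\mathcal O(\Omega)$ have simple zeros exactly on $Z$. Apply Theorem \ref{t:harm} to the pair $(c|g|^2,(\mu_j|g'(z_j)|^2))$ and multiply the forms by $g$. We see that $(\ast)$ is equivalent to the following statement. For every harmonic $h$ and every finitely supported $(a_j)$, there is $F\in\mathcal O(\Omega)$ with $F(z_j)=a_j$ for all $j$ and
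\begin{equation}\label{e:int}
\|F\|_h^2:=\frac1\pi\int_\Omega|F|^2ce^{-h}dA\le\sum_j\mu_j|a_j|^2e^{-h(z_j)}.
\end{equation}

For a finitely supported sequence $x=(x_j)$, put $K_x:=\sum_jx_jB_h(\cdot,z_j)$. Positivity of \eqref{e:pick} means that
$$\|K_x\|_h^2\ge\sum_j|x_j|^2e^{h(z_j)}/\mu_j\quad\text{for all }x.$$
If \eqref{e:int} can always be achieved, take $a_j=x_je^{h(z_j)}/\mu_j$. Then $\langle F,K_x\rangle=\sum a_j\bar x_j$, and the Cauchy--Schwarz inequality gives this lower bound.

Conversely, the lower bound shows that $K_x\mapsto\sum x_j\bar a_j$ is a well-defined functional whose squared norm is at most the right side of \eqref{e:int}. The function representing it is the required $F$.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{c:disc} and \ref{c:kernel}]
On $\DD$ every harmonic function is $\log|g|^2$ with $g$ holomorphic and zero-free, so only $h=0$ has to be tested. For $c\equiv1$ we have $B_0(x,y)=(1-x\bar y)^{-2}$. Hence $(2)$ implies $(1)$ in Corollary \ref{c:disc}. The converse is the case $M=\DD$, $\varphi=0$ of \eqref{e:int}.

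If $(1)$ holds and $F$ interpolates $(1,0,0,\dots)$, then $(z-z_1)F$ is a nonzero function in $A^2(\DD)$ that vanishes on $Z$. Conversely, dividing such a function by powers of $z-z_j$, we find $F_j\in A^2(\DD)$ with $F_j(z_k)=\delta_{jk}$. Then $\sum a_jF_j$ satisfies \eqref{e:int} for $h=0$ with $\mu_j=2^j\|F_j\|_0^2$.

Corollary \ref{c:kernel} is trivial if the infimum is zero. Otherwise apply Theorem \ref{t:pick} with $Z=\{x\}$ and with $1/\mu_1$ equal to the infimum.
\end{proof}

\section{Proof of Theorem \ref{t:ric}}

Clearly $(1)$ implies $(2)$. In this section $w=1/W$.

\subsection{An inequality that follows from property (E)}
\

Let $\mathcal V$ be the real vector space of tuples $(m,q,e,q',e')$ of continuous functions, with $m,e,e'$ real, such that $m,q',e'$ have compact support in $\Omega$ and $q,e$ have compact support in $\Omega\setminus Z$. Let $\mathcal V_+$ be the convex cone defined by
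$$m,e,e'\ge0,\qquad|q|^2\le me,\qquad|q'|^2\le me'.$$
Let $\mathcal V_0$ be the subspace of smooth tuples that satisfy \eqref{e:prime}. On $\mathcal V_0$ define
$$\mathcal L:=\int_\Omega we\,dA-\int_\Omega m\,d\nu.$$

\begin{Lemma}\label{l:relax}
If every subharmonic function has property (E), then $\mathcal L\ge0$ on $\mathcal V_0\cap\mathcal V_+$.
\end{Lemma}

\begin{proof}
Fix an element of $\mathcal V_0\cap\mathcal V_+$ and a number $\delta>0$. Put
$$m_\delta:=m+\delta,\qquad\xi:=q/m_\delta,\qquad\kappa:=e/m_\delta-|\xi|^2\ge0.$$
Solve $b_{\bar z}=\bar\xi$ on $\Omega$, and let $\varphi_0:=\log m_\delta-2\re b$. By \eqref{e:prime},
$$m_\delta\Delta\varphi_0=e'-e-\frac{|q'|^2}{m_\delta}+\frac{|q|^2}{m_\delta}\ge-m_\delta\kappa.$$
We shall correct the negative part of $\Delta\varphi_0$ by inserting many poles.

Choose a smooth strictly subharmonic exhaustion $\rho$ of $\Omega$ that is negative on the support of the tuple, and a regular domain $D\supset\{\rho\le2\}$. Suppose that $\kappa\not\equiv0$. Choose distinct points $x_1,\dots,x_N\in\supp\kappa$, depending on $N$, such that
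$$\pi\epsilon\sum_k\delta_{x_k}\to\kappa\,dA\quad\text{weakly as }N\to\infty,
\qquad\text{where }\epsilon:=\frac1{\pi N}\int\kappa\,dA.$$
Let $\psi$ be the Green potential on $D$ with $\Delta\psi=\pi\epsilon\sum\delta_{x_k}-\kappa$. Let $P\in\mathcal O(\Omega)$ have simple zeros exactly at the $x_k$. If $\kappa\equiv0$, take $\psi=0$ and $P=1$ instead.

The functions $\psi$ are uniformly bounded above. They tend to $0$ in $L^1_{loc}(D)$, and in $C^1$ on compact subsets of $D\setminus\supp\kappa$. In particular $e^\psi\to1$ in $L^1_{loc}(D)$. Near $x_k$, $e^\psi$ is a smooth positive multiple of $|z-z(x_k)|^{2\epsilon}$, so
$$\Delta e^\psi=e^\psi(|\psi_z|^2-\kappa)$$
as distributions. It follows that
\begin{equation}\label{e:weak}
e^\psi|\psi_z|^2dA\to\kappa\,dA,\qquad e^\psi\psi_{\bar z}\,dA\to0
\end{equation}
weakly as measures on $D$. For the second limit, note that $e^\psi\psi_{\bar z}=(e^\psi)_{\bar z}$ is locally bounded in $L^1$ by the first.

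For large $N$ we have $\epsilon<1$, and $\varphi:=\varphi_0-\psi+\log|P|^2$ satisfies
$$\Delta\varphi=\Delta\varphi_0+\kappa+\pi(1-\epsilon)\sum_k\delta_{x_k}\ge0\quad\text{on }D.$$
Multiply $\varphi$ by a cut-off function that is $1$ near $\{\rho\le1\}$ and is supported in $\{\rho<2\}$. Then add a sufficiently steep convex increasing function of $\rho$ that vanishes on $\{\rho\le0\}$. In this way we make $\varphi$ subharmonic on $\Omega$ without changing it on $\{\rho<0\}$.

Choose two real cut-off functions, independent of $N$ and $\delta$. The first, $\tau$, is supported in $\{\rho<0\}$, equals $1$ near the support of the tuple, and is locally constant near $Z$. The second, $\tau_1$, is supported in $\{\tau=1\}\setminus Z$ and equals $1$ near $\supp e$, which contains $\supp\kappa$. Put
$$u:=\tau\,e^{b+\tau_1\psi}/P.$$
This function is holomorphic near $Z$. At distance $d$ from $x_k$ we have $u=O(d^{2\epsilon-1})$ and $u_{\bar z}=O(d^{2\epsilon-2})$.

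Apply property (E) to $\varphi$ with $a_j:=\overline{u(z_j)}e^{\varphi(z_j)}/\mu_j$. The points $x_k$ contribute nothing to Stokes' formula, so the resulting function $F$ satisfies
$$\int_\Omega Fu_{\bar z}\,dA=-\pi\sum_ja_ju(z_j)=-\int_\Omega|u|^2e^\varphi d\nu.$$
The Cauchy--Schwarz inequality and the estimate for $F$ give
$$\int_\Omega|u|^2e^\varphi d\nu\le\int_\Omega w|u_{\bar z}|^2e^\varphi dA.$$
Written out, this is
$$\int\tau^2m_\delta e^{-\psi}d\nu\le\int w\,m_\delta\,e^{(2\tau_1-1)\psi}\big|\tau_{\bar z}+\bar\xi+(\tau_1\psi)_{\bar z}\big|^2dA.$$
The last integrand is supported in a fixed compact subset of $\Omega\setminus Z$, on which $w$ is continuous. Letting $N\to\infty$ and using \eqref{e:weak}, we get
$$\int m\,d\nu\le\int w\,m_\delta\big(|\tau_{\bar z}|^2+|\xi|^2+\kappa\big)dA=\int we\,dA+\delta\int w|\tau_{\bar z}|^2dA.$$
Now let $\delta\to0$.
\end{proof}

\subsection{Statement $(2)$ implies statement $(3)$}
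\

We use M. Riesz's extension theorem \cite{Akh}: if $\mathcal V=\mathcal V_0+\mathcal V_+$, then a linear functional on $\mathcal V_0$ that is nonnegative on $\mathcal V_0\cap\mathcal V_+$ extends to a linear functional on $\mathcal V$ that is nonnegative on $\mathcal V_+$.

To check the hypothesis, let $X\in\mathcal V$. Take a cut-off function $u$ that equals $1$ near the support of $X$ and is locally constant near $Z$. Form the tuple \eqref{e:mqe}, \eqref{e:prime} with $h=|z|^2$. Add to it $(0,0,e_0,0,e_0)$, where $e_0\in C_c^\infty(\Omega\setminus Z)$ is nonnegative, and positive on the supports of the second and third components of $X$. Call the result $Y$.

By Lemma \ref{l:id}(2), $Y\in\mathcal V_0\cap\mathcal V_+$. On the support of $X$, the components of $Y$ satisfy $m>0$, $q=0$ and $me'>|q'|^2$. Hence $X+NY\in\mathcal V_+$ for large $N$, and $X\in\mathcal V_0+\mathcal V_+$.

By Lemma \ref{l:relax}, $\mathcal L$ therefore has an extension that is nonnegative on $\mathcal V_+$. This extension is a positive functional of each of $m,e,e'$. Its dependence on $q$ and $q'$ is locally bounded in the supremum norm, because $(\tau,\pm q,\tau,0,0)\in\mathcal V_+$ when $|q|\le\tau\in C_c(\Omega\setminus Z)$, and similarly for $q'$. So
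$$\mathcal L=\int m\,dL_0-2\re\int q\,d\bar\alpha+\int e\,d\eta_1-2\re\int q'd\bar\zeta+\int e'd\eta.$$
Here $L_0\ge0$, $\eta\ge0$ and $\zeta$ are Radon measures on $\Omega$, while $\eta_1\ge0$ and $\alpha$ are Radon measures on $\Omega\setminus Z$.

On $\mathcal V_0$ the functions $e$, $q$ and $m$ are arbitrary. Comparing with the definition of $\mathcal L$, we obtain
\begin{equation}\label{e:three}
\begin{gathered}
\eta+\eta_1=w\,dA\quad\text{and}\quad\alpha=\eta_z+\zeta\quad\text{on }\Omega\setminus Z,\\
-\Delta\eta-2\re\zeta_{\bar z}=L_0+\nu\quad\text{on }\Omega.
\end{gathered}
\end{equation}
Thus $\eta$ and $\eta_1$ are absolutely continuous off $Z$. The measure $\eta$ has no atom at $z_j$ either. Indeed, test the last equation against $\epsilon^2\tau(t_j/\epsilon)$, where $\tau$ is a test function with $\Delta\tau(0)\ne0$, and let $\epsilon\to0$.

Next evaluate $\mathcal L$ on $\tau\cdot(1,x,|x|^2,x',|x'|^2)$, where $\tau\ge0$ and $x,x'\in\mathbb C$. This gives the inequality of measures
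$$L_0\ge2\re(x\bar\alpha)-|x|^2\eta_1+2\re(x'\bar\zeta)-|x'|^2\eta$$
on $\Omega\setminus Z$, and on all of $\Omega$ if $x=0$. Since $x$ and $x'$ are arbitrary, $\alpha$ is absolutely continuous with respect to $\eta_1$, and $\zeta$ with respect to $\eta$.

Identify these measures with their densities, and take the supremum over a countable dense set of pairs $(x,x')$. We find that the absolutely continuous part of $L_0$ is at least $|\alpha|^2/(w-\eta)+|\zeta|^2/\eta$. Together with \eqref{e:three}, this is statement $(3)$.

\subsection{Statement $(3)$ implies statement $(1)$}
\

Let $D$ be regular. Put $\eta_0:=C-|z|^2$, with $C$ so large that $\eta_0>0$ on $\overline D$. Choose a constant $w_0>C$ such that $|z|^2/(w_0-\eta_0)\le1/2$ on $D$. For small $r$ define
$$\eta_r:=\eta*\chi_r+r\eta_0,\qquad\zeta_r:=\zeta*\chi_r,\qquad w_r^\circ:=w*\chi_r+rw_0,$$
where $w_r^\circ$ is used only outside the closed discs $\overline{\DD_j(r)}$. Let $\alpha_r$ and $L_r$ correspond to $(\eta_r,\zeta_r)$.

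The function $(x,\xi)\mapsto|\xi|^2/x$ is convex and positively homogeneous for $x\ge0$. Hence \eqref{e:ric} and Jensen's inequality give
$$L_r\ge\frac{|\alpha_r|^2}{w_r^\circ-\eta_r}+\frac{|\zeta_r|^2}{\eta_r}+\nu_r+\frac r2$$
outside those discs. The same inequality without the first term on the right holds on all of $D$.

Choose a smooth function $w_r>\eta_r$ on $D$ with three properties. It equals $w_r^\circ$ outside the discs $\DD_j(3r)$. It is at least $w_r^\circ$ outside the discs $\DD_j(2r)$. On the discs $\DD_j(2r)$ it is so large that $|\alpha_r|^2/(w_r-\eta_r)\le r/2$.

Then $(\eta_r,\zeta_r)$ is a smooth solution for $(w_r,\nu_r)$, and $1/w_r\to W$ locally uniformly on $D\setminus Z$. By Proposition \ref{p:ext}, $(W,\mu)$ is admissible. This completes the proof of Theorem \ref{t:ric}. \qed

\appendix
\section{Two examples}\label{app}

\emph{Two points in the disc.} Let $Z=\{0,b\}$ with $0<b<1$, and let $c\equiv1$. By Theorem \ref{t:pick}, $(\ast)$ holds if and only if
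$$\mu_1>1\quad\text{and}\quad\Big(1-\frac1{\mu_1}\Big)\Big(\frac1{(1-b^2)^2}-\frac1{\mu_2}\Big)\ge1.$$
The estimates that cannot be improved correspond to the curve on which equality holds. Theorem \ref{t:GZ} gives the point $\mu_1=b^{-2}$, $\mu_2=(1-b^2)^2b^{-2}$ of this curve. At the end $\mu_2\to+\infty$ of the curve we have $\mu_1\to(2b^2-b^4)^{-1}$.

\smallskip
\emph{The hypothesis on the gain cannot be omitted.} Let $\Omega=\DD$ and $Z=\{0\}$. Let $c_k\ge1$ be continuous radial functions, equal to $1$ for $|z|\ge3/4$, such that $c_kdA\to dA+d\ell$ weakly, where $d\ell$ is arc length on $\{|z|=1/2\}$.

If $h=2\re H$ is harmonic, the function $e^{H-H(0)}$ shows that \eqref{e:int} holds for the gain $c_k$ with $\mu_1=\frac1\pi\int c_kdA$. These numbers are bounded.

Suppose that $(\ast)$ held for infinitely many $c_k$ with one constant $\mu_1$. Apply it to $\varphi=\log|1-(2z)^N|$ and pass to a limit in $k$. By Montel's theorem and lower semicontinuity, there is $F\in\mathcal O(\DD)$ with $F(0)=1$ and
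$$\int|F|^2e^{-\varphi}(dA+d\ell)\le\pi\mu_1.$$
Integrability with respect to $d\ell$ forces $F=(1-(2z)^N)F_1$, with $F_1$ holomorphic and $F_1(0)=1$. The sub-mean value inequality on the annulus $\{3/4<|z|<1\}$ then gives
$$\pi\mu_1\ge\frac{7\pi}{16}\big((3/2)^N-1\big),$$
which is false for large $N$. So for general gains the harmonic weights do not control the optimal constant, even up to a fixed factor.

\end{document}
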